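# Locally Private Heavy Hitters with Optimal Error in Optimal Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study heavy hitters for $n$ users and a domain of size $d$ under $\varepsilon$-local differential privacy, $\varepsilon\le1$. At failure probability $\beta$, the optimal error is of order $\varepsilon^{-1}\sqrt{n\ln(d/\beta)}$. Known efficient protocols reach it with $\tilde O(\sqrt n)$ server memory.

We give a non-interactive protocol that attains any error $\lambda$ down to the optimal order, for every $\beta$, while the server holds only $O(n/\lambda)$ words. This is the size of the output. Each user sends one bit, the server makes one pass in $\tilde O(n)$ time, and the data may be ordered arbitrarily. For $d\ge n$ the memory is $O((n/\lambda)\log d)$ bits, and we show that this is necessary even without privacy. At the optimal error and $\beta=1/\mathrm{poly}(d)$, the server's space complexity is therefore $\Theta(\varepsilon\sqrt{n\log d})$ bits.

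## 1 Introduction

A server wants to learn which values are popular among its users, but it is not trusted to see any one user's value. Users $1,\dots,n$ hold elements of $\mathcal D=[d]$, where $d\ge2$, and $f[v]$ denotes the number of users who hold $v$.

**Definition 1.1 ($\varepsilon$-LDP).** A randomizer is $\varepsilon$-locally differentially private if changing its input changes the probability of any set of outputs by a factor of at most $e^\varepsilon$.

**Definition 1.2 (Frequency oracle).** A frequency oracle is a data structure, built from the randomized reports, that returns an estimate of $f[v]$ for any requested $v$.

**Definition 1.3 (Succinct histogram).** A succinct histogram with error $\lambda$ is a list of $O(n/\lambda)$ pairs $(v,\hat f[v])$. It contains every $v$ with $f[v]\ge\lambda$, and each listed estimate is within $\lambda$ of the truth.

Write
$$\lambda^*=\varepsilon^{-1}\sqrt{n\ln(d/\beta)},$$
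where $\beta$ is the allowed failure probability. Wu and Wirth [WW22] showed that a hierarchical search, HadaHeavy, achieves error $O(\lambda^*)$ when $\beta\ge1/\mathrm{poly}(n)$. Bun, Nelson and Stemmer [BNS19] achieve $O(\lambda^*)$ for every $\beta$ using list-recoverable codes, and they prove a matching lower bound. Both servers use $\tilde O(n)$ time and $\tilde O(\sqrt n)$ memory.

Without privacy, the Misra–Gries summary [MG82] needs only $O(n/\lambda)$ words, whatever $\beta$ is. It relies on seeing the elements themselves, and a private report reveals almost nothing about its element. The private protocols instead keep many rows of high-precision counters, in which the noise can average out.

> **Research Question.** Can a locally private protocol achieve the optimal error, in near-linear time, with no more memory than is needed without privacy?

**The model.** The server makes one pass. For $u=1,\dots,n$ it sends user $u$ a query, receives a report, and updates its memory. Our queries never depend on earlier reports, so they can be viewed as public randomness and the protocol is non-interactive. The sequence of values is arbitrary and is fixed before any coin is tossed. The server's memory includes all stored random seeds and all workspace.

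### 1.1 Our Contributions

We answer the question affirmatively.

1. For every $\beta$ and every $\lambda\ge C\lambda^*$, we compute a succinct histogram using $O(n/\lambda)$ words of $\log(nd)$ bits (Theorem 4.1). The server takes $\tilde O(n)$ time and each user sends one bit.
2. For $d\ge n$, this memory is optimal up to a constant factor (Theorem 2.6 and Corollary 4.2).

| Protocol | Error, up to a constant | Server time | Server memory |
|---|---|---|---|
| TreeHist [BNST17] | $\varepsilon^{-1}\sqrt{n\ln d\,\ln(n/\beta)}$ | $\tilde O(n)$ | $\tilde O(\sqrt n)$ |
| HadaHeavy [WW22] | $\varepsilon^{-1}\sqrt{n\ln d\,(1+\ln(1/\beta)/\ln n)}$ | $\tilde O(n)$ | $\tilde O(\sqrt n)$ |
| PrivateExpanderSketch [BNS19] | $\lambda^*$ | $\tilde O(n)$ | $\tilde O(\sqrt n)$ |
| **This paper** | $\lambda^*$ | $\tilde O(n)$ | $O\big(\varepsilon\sqrt{n/\ln(d/\beta)}\,\log d\big)$ bits |
| Lower bound | $\lambda^*$ [BNS19] | | $\Omega\big(\varepsilon\sqrt{n/\ln(d/\beta)}\,\log d\big)$ bits |

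*Table 1: Succinct histograms for $d\ge n$. The memory lower bound is for error $O(\lambda^*)$.*

For example, take $\varepsilon=1$ and $d=n^2$. When $\beta=1/n$, HadaHeavy keeps $\Theta(\sqrt n\log n)$ counters of $\Theta(\log n)$ bits, while we use $O(\sqrt{n\log n})$ bits in total. When $\beta=e^{-\sqrt n}$, we use $O(n^{1/4}\log n)$ bits, which is polynomially below the earlier bounds.

Our server must process the reports in the order in which it issued the queries. The earlier protocols are linear sketches and accept reports in any order. We do not know whether the optimal memory is attainable under such unordered delivery. Our constants are also large.

## 2 Preliminaries

Logarithms are in base 2, and $b=\lceil\log d\rceil$. In our bounds, $\tilde O$ hides powers of $\log(nd)$. Medians are lower medians. A vector is *$k$-sparse* if it has at most $k$ nonzero entries, and it is then stored as a list.

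Throughout, $k=2^w$ is at least a large constant $k_0$. This constant is a power of two, chosen after the constants $C_0,\Lambda,A,\eta,C_M$ introduced below.

### 2.1 Hadamard Randomized Response on Packets

For $\ell$ a power of two, let $H_\ell$ be the Hadamard matrix. It is symmetric, and $H_{\ell\ell'}=H_\ell\otimes H_{\ell'}$. A uniformly random row $\psi$ satisfies $\mathbb E\,\psi[i]\psi[i']=\mathbf 1[i=i']$. A vector can be multiplied by $H_\ell$ in place with $O(\ell\log\ell)$ additions and subtractions.

A *query* is a function $g:\mathcal D\to\{\pm1\}$. Let $\kappa$ be the power of two in $(\varepsilon/6,\varepsilon/3]$. A user holding $v$ reports $g(v)$ with probability $(1+\kappa)/2$ and $-g(v)$ otherwise. Since $(1+\kappa)/(1-\kappa)\le e^{3\kappa}$, this is $\varepsilon$-LDP. Every user answers at most one query, so all protocols below are $\varepsilon$-LDP.

We cut the users into *packets* of $m\ge\kappa^{-2}$ consecutive users; the last packet may be shorter. All users in a packet get the same query $g$. Let $p_t[v]$ be the number of users in packet $t$ who hold $v$, divided by $m$.

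The server divides the sum of the packet's reports by $\kappa m$ and rounds it randomly, without bias, to an adjacent integer $Y_t$. Before rounding, the value is sub-Gaussian with variance proxy $1/(\kappa^2m)\le1$, by Hoeffding's lemma. Hence, for an absolute constant $C_0\ge1$ and every query,
$$\mathbb E\,Y_t=\langle p_t,g\rangle\in[-1,1],\qquad \mathbb E\big[Y_t^2e^{|Y_t|}\big]\le C_0. \tag{1}$$

Until Section 4.4, the input is a *stream* of packets $p_t\ge0$ with $\|p_t\|_1\le1$, and the goal is to estimate $F=\sum_tp_t$. Short streams are padded with empty packets, for which $p_t=0$ and $Y_t=0$. Any map out of $\mathcal D$ turns the stream into a stream over its range, since queries can be composed with the map.

**Lemma 2.1.** Suppose that each of $T$ packets independently receives a random query and a multiplier $V_t$, chosen together before the response. If $|V_t|\le1/\theta$ and $\mathbb EV_t^2\le s^2$, then
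$$\mathbb E\exp\Big(\theta\sum_t(V_tY_t-\mathbb E\,V_tY_t)\Big)\le\exp(C_0\theta^2s^2T).$$

*Proof.* By $e^z\le1+z+z^2e^{|z|}$ and (1), we have $\mathbb Ee^{\theta V_tY_t}\le\exp(\theta\,\mathbb EV_tY_t+C_0\theta^2s^2)$. Multiply over $t$. ∎

**Lemma 2.2.** Let $F,G\ge0$, with $\|F\|_1\le N$ and $\|G-F\|_\infty\le\delta$. Keeping only the $k$ largest entries of $G$ gives error at most $N/k+2\delta$.

*Proof.* Some retained coordinate has $F$-value at most $N/k$. So every discarded $v$ has $G[v]\le N/k+\delta$, and hence $F[v]\le N/k+2\delta$. ∎

### 2.2 Codes and Expanders

**Fact 2.3 ([Jus72]).** There are constants $c_0$ and $\eta_0\in(0,1)$ such that, for all $\ell\ge c_0b$, some code $\mathrm{Enc}:\{0,1\}^b\to\{0,1\}^\ell$ corrects $\eta_0\ell$ errors. Encoding and decoding take $\mathrm{poly}(\ell)$ time and $O(\ell)$ bits.

One can take a padded Justesen code, decode the inner blocks by exhaustive search, and decode the outer Reed–Solomon code by Berlekamp–Massey.

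Let $e(S,S')$ count the edges from $S$ to $S'$ as ordered pairs. A regular multigraph is a *$\gamma$-expander* if all nontrivial eigenvalues of its walk matrix are at most $\gamma$ in absolute value.

**Fact 2.4 (see [HLW06]).** For every square $M$, the $t$-th power of the Margulis–Gabber–Galil graph is an $8^t$-regular $(5\sqrt2/8)^t$-expander on $M$ vertices. Following an edge takes $O(t)$ additions modulo $\sqrt M$. Every $\Delta$-regular $\gamma$-expander on $M$ vertices has the following properties.

- **(a)** For all $S$, $e(S,S)\le(|S|/M+\gamma)\Delta|S|$.
- **(b)** If $|S|\le M/2$, then $e(S,\bar S)\ge(1-\gamma)\Delta|S|/2$.
- **(c)** Fix $r$ distinct times, and for each one a vertex set of density at most $\mu$. A random walk from a uniform start is in the prescribed set at all $r$ times with probability at most $(\mu+\gamma)^{r-1}$.

### 2.3 Lower Bounds

**Fact 2.5 ([BNS19]).** For $\varepsilon\le1$ and $\lambda^*\le n$, a non-interactive $\varepsilon$-LDP protocol that estimates all frequencies with failure probability $\beta$ has error $\Omega(\lambda^*)$.

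The memory bound is a standard encoding argument, given in Appendix A.

**Theorem 2.6.** Let $1\le\lambda\le n/8$, let $r=\lfloor n/(2\lceil3\lambda\rceil)\rfloor$, and let $d>r$. A one-pass server that outputs a succinct histogram with error $\lambda$, with probability at least $3/4$, needs $\log\binom{d-1}{r}-1$ bits of memory. This holds even with no privacy, free access to the random string, and a write-only output tape that is not counted.

## 3 Frequency Oracle

We first build an oracle for a small domain whose size is that of $O(k)$ counters.

**Theorem 3.1.** Fix a constant $A$. Consider a stream of at most $k^2w$ packets over a domain $\mathcal X$ with $|\mathcal X|\le k^A$. In $O(kw)$ bits and $k^2\mathrm{poly}(w)$ time, the server can build an oracle that returns an integer estimate in $\mathrm{poly}(w)$ time. For any fixed set $\Gamma$ of at most $k^2$ elements, with probability at least $1-k^{-1/2}$, all estimates on $\Gamma$ have error at most $C_1kw$. Here $C_1$ is an absolute constant.

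### 3.1 The Sketch

Cut the stream into $w$ *slices* of $k^2$ packets. Each slice is sketched with fresh randomness and then compressed to $5k$ bits. The oracle returns the sum of the slices' estimates.

Fix a slice. Let $\Lambda$ be a large constant power of two, let $\nu=\Lambda k$, and let $\varphi$ be the sum of the slice's packets divided by $\nu$. Thus $\|\varphi\|_1\le k/\Lambda$.

**Rows.** Let $J=\lceil w/2\rceil$, let $R<4w$ be the least power of four with $R\ge w$, and let $R_j=\min\{4^j,R\}$. For each *scale* $j=0,\dots,J$, divide $[k]$ into $R_j$ equal intervals $\mathcal I_{j,a}$. The *row* $(j,a)$ has

- a pairwise independent hash function $h_{j,a}:\mathcal X\to\mathcal I_{j,a}$, and
- a 4-wise independent sign function $\sigma_{j,a}:\mathcal X\to\{\pm1\}$.

All these functions are independent of one another. The rows share a single array of length $k$, whose intended content is
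$$y^*=\sum_{j,a}4^{-j}\sum_{x\in\mathcal X}\varphi[x]\,\sigma_{j,a}(x)\,\mathbf e_{h_{j,a}(x)}.$$

**Algorithm 1 (one slice).**

*Construction.* Start with $y=0$. For each packet:

1. Choose scale $j$ with probability $2^{-j-1}$. With the remaining probability, skip the packet.
2. Choose $a\in[R_j]$ uniformly. Let $\psi$ be a uniform row of $H_{k/R_j}$ placed on $\mathcal I_{j,a}$, and zero elsewhere.
3. Send the query $x\mapsto\sigma_{j,a}(x)\psi[h_{j,a}(x)]$, obtain $Y$, and add $\nu^{-1}2^{1-j}R_jY\psi$ to $y$.

At the end of the slice, round each entry of $y$ to the nearest multiple of $1/2$, obtaining $\bar y$. Store only $\bar y\bmod16$.

*Estimation.* Let $[z]_{16}\in[-8,8)$ be the residue of $z$ modulo 16. Given $v$, set $\hat\varphi_{J+1}=0$, and for $j=J,\dots,0$ set
$$\hat\varphi_j=\hat\varphi_{j+1}+4^j\operatorname*{median}_{a}\Big[\sigma_{j,a}(v)\,\bar y[h_{j,a}(v)]-4^{-j}\hat\varphi_{j+1}\Big]_{16}.$$
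Return $\nu\hat\varphi_0$.

Given the hash functions, $\mathbb Ey=y^*$ by (1) and the orthogonality of Hadamard rows. By induction, $\hat\varphi_j$ is a multiple of $4^j/2$. So the answer is an integer, and its magnitude is always at most $\mathrm{poly}(k)$.

**Resources.** Since $H_k=H_{R_j}\otimes H_{k/R_j}$, the vector $R_j\psi$ is a signed sum of $R_j$ rows of $H_k$. We can therefore represent $y$ as $H_k\omega/(2^J\nu)$, where an update adds $\pm2^{J+1-j}Y$ to $R_j$ entries of the integer vector $\omega$.

It suffices to keep $\omega$ modulo $16\cdot2^J\nu$, which takes $O(kw)$ bits. It is transformed in place at the end of the slice, and its space is then reused. The finished slices occupy $5kw$ bits, and all seeds together occupy $O(w^4)=O(kw)$ bits. The time bounds follow.

### 3.2 Utility Analysis

Call scale $j$ *good* for $v$ if more than half of its rows satisfy
$$\big|\sigma_{j,a}(v)\,\bar y[h_{j,a}(v)]-4^{-j}\varphi[v]\big|\le1,\tag{2}$$
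and *bad* otherwise.

**Lemma 3.2.** If $\Lambda$ is large enough, then for each $j$ there is an event $\mathcal G_j$, not depending on $v$, such that $\Pr[\neg\mathcal G_j]\le8R/k$ and, for every $v$,
$$\Pr[\mathcal G_j\text{ holds and }j\text{ is bad for }v]\le e^{-16R_j}.$$

We first deduce the theorem.

*Proof of Theorem 3.1.* Initially $|\hat\varphi_{J+1}-\varphi[v]|\le4^{J+1}$. Suppose that $|\hat\varphi_{j+1}-\varphi[v]|\le4^{j+1}$ and that $j$ is good. For each row satisfying (2), the quantity inside $[\,\cdot\,]_{16}$ is within 1 of $4^{-j}(\varphi[v]-\hat\varphi_{j+1})$. It has absolute value at most 5, so reduction modulo 16 does not change it. Hence $|\hat\varphi_j-\varphi[v]|\le4^j$.

Whether or not $j$ is good, step $j$ moves the estimate by at most $8\cdot4^j$. So the final error $\mathrm{err}=|\hat\varphi_0-\varphi[v]|$ is at most 1 if no scale is bad. If $j$ is the largest bad scale, it is at most $4^{j+1}+8\sum_{i\le j}4^i\le15\cdot4^j$.

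Let $\chi$ indicate that all $\mathcal G_j$ hold and that no scale with $4^j>R$ is bad. By Lemma 3.2,
$$\mathbb E[\chi\, e^{\mathrm{err}}]\le e+\sum_{j:\,4^j\le R}e^{15\cdot4^j-16\cdot4^j}\le e^2.$$
The slices are independent. By Markov's inequality, the probability that $\chi=1$ in all $w$ slices while their errors sum to more than $6w$ is at most $e^{-4w}\le k^{-5}$.

Therefore all of $\Gamma$ is estimated to within $6w\nu=6\Lambda kw$, except with probability
$$w(J+1)\frac{8R}{k}+k^2\big(w(J+1)e^{-16R}+k^{-5}\big)\le k^{-1/2}.\qquad∎$$

*Proof of Lemma 3.2.* Different rows of scale $j$ use disjoint intervals. So the error in (2) has four sources: rounding, other elements in the same row, other scales, and the noise $\xi=y-y^*$. Rounding contributes at most $1/4$. If $j$ is bad, one of the other three sources exceeds $1/4$ in at least $R_j/6$ rows.

*The same row.* The expected absolute contribution of the other elements is at most $4^{-j}\|\varphi\|_1R_j/k\le1/\Lambda$. It exceeds $1/4$ with probability at most $4/\Lambda$, independently for different rows. By the Chernoff bound, this happens in at least $R_j/6$ rows with probability at most $(24e/\Lambda)^{R_j/6}$.

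*Other scales.* A triple $\tau=(i,a,x)$ with $i\ne j$ contributes to one position $h_\tau$, with sign $\sigma_\tau$ and magnitude $c_\tau=4^{-i}\varphi[x]$. Call it *large* if $c_\tau>1$ and *small* otherwise. For each $x$,
$$\sum_{i:\,4^i<\varphi[x]}R_i\le\tfrac43\varphi[x],\qquad\sum_{i:\,4^i\ge\varphi[x]}R_i16^{-i}\varphi[x]^2\le\tfrac43\varphi[x].$$
So there are at most $4k/(3\Lambda)$ large triples, and the small ones satisfy $\sum c_\tau^2\le4k/(3\Lambda)$.

Let $z=\sum_{\tau\text{ small}}c_\tau\sigma_\tau\mathbf e_{h_\tau}$. Distinct triples collide with probability at most $R/k$, and the signs are 4-wise independent. As in [AMS99], $\mathbb E\|z\|_2^2=\sum c_\tau^2$ and
$$\operatorname{Var}\|z\|_2^2=2\sum_{\tau\ne\tau'}c_\tau^2c_{\tau'}^2\Pr[h_\tau=h_{\tau'}]\le2\Big(\frac{4k}{3\Lambda}\Big)^2\frac Rk.$$
Let $\mathcal G_j$ be the event $\|z\|_2^2\le2k/\Lambda$. Chebyshev's inequality gives $\Pr[\neg\mathcal G_j]\le8R/k$.

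On $\mathcal G_j$, the other scales contribute more than $1/4$ in absolute value at no more than $(4/3+32)k/\Lambda\le34k/\Lambda$ positions. Condition on the functions of the other scales. The positions $h_{j,a}(v)$ are independent and uniform in their intervals, so the expected number that land on such a position is at most $34R_j/\Lambda$. At least $R_j/6$ do so with probability at most $(204e/\Lambda)^{R_j/6}$.

*Noise.* Condition on all hash and sign functions. Let $s\in\{0,\pm1\}^k$ be supported exactly on the $R_j$ positions of $v$ at scale $j$. Then $\langle\xi,s\rangle=\sum_t(V_tY_t-\mathbb EV_tY_t)$, where $V_t=\nu^{-1}2^{1-i}R_i\langle\psi,s\rangle$ if packet $t$ chooses scale $i$, and $V_t=0$ if it is skipped.

Since $2^{1-i}R_i\le2\sqrt R$, we have $|V_t|\le2R^{3/2}/\nu\le1/\Lambda$. At scale $i$ we have $\mathbb E\langle\psi,s\rangle^2=R_j/R_i$, so
$$\mathbb EV_t^2=\frac{R_j}{\nu^2}\sum_i2^{1-i}4^{-i}R_i\le\frac{4R_j}{\nu^2}.$$
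Lemma 2.1, with $\theta=\Lambda$ and $T=k^2$, gives $\mathbb Ee^{\Lambda\langle\xi,s\rangle}\le e^{4C_0R_j}$.

If $|\xi|>1/4$ at $R_j/6$ or more of the positions, one of the $2^{R_j}$ choices of $s$ has $\langle\xi,s\rangle\ge R_j/24$. This has probability at most $(2e^{4C_0-\Lambda/24})^{R_j}$.

For large $\Lambda$, the three bounds sum to at most $e^{-16R_j}$. ∎

### 3.3 Comparison With Previous Approaches

The oracles of [BNST17, WW22] combine Hadamard randomized response [NXY+16, CKS19] with the median of many sketch rows, as in [CCF02]. Each row samples the whole stream, so in one pass all rows are kept at full precision.

We keep one array at full precision at a time. A median over slices would be wrong, because an element may occur in only a few of them. The slices' estimates must be added, which calls for an exponential error tail within each slice. The superposed scales provide that tail. Recovering a number from its residues at successive scales is the idea behind Kitaev's phase estimation [Kit95].

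## 4 Succinct Histogram

**Theorem 4.1.** There is an absolute constant $C$ such that the following holds whenever $0<\varepsilon\le1$, $0<\beta\le1/2$ and $C\lambda^*\le\lambda\le n$. There is a non-interactive $\varepsilon$-LDP protocol that outputs an $O(n/\lambda)$-sparse vector $\hat f$. For every sequence of user values,
$$\Pr\big[\|\hat f-f\|_\infty<\lambda\big]\ge1-\beta.$$
The server makes one pass, runs in $\tilde O(n)$ time, and uses
$$O\Big(\frac n\lambda\log\Big(d\log\frac2\beta\Big)+\log n\Big)$$
bits. Each user receives a query of $O(\log d)$ bits, uses $\tilde O(1)$ time and memory, and sends one bit.

The nonzero entries of $\hat f$ form a succinct histogram. The hypothesis forces $\log(2/\beta)=O(n)$, so the memory is always $O(n/\lambda)$ words of $\log(nd)$ bits.

**Corollary 4.2.** If in addition $d\ge n$, $\beta\le1/4$ and $\lambda\le n/8$, then the optimal one-pass server memory is $\Theta((n/\lambda)\log d)$ bits.

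*Proof.* The upper bound is Theorem 4.1. Since $\lambda\ge\sqrt n$, the number $r$ in Theorem 2.6 satisfies $r=\Theta(n/\lambda)$ and $r\le\sqrt d/6$. Hence $\log\binom{d-1}r=\Omega(r\log d)$. ∎

We build the protocol in three steps: for small domains, then for all domains, then for all failure probabilities.

### 4.1 Small Domains

This step is the prefix search of [WW22], run on our oracle.

**Lemma 4.3.** Fix a constant $A$. Given at most $k^2w$ packets over $[k]^A$, the server can output a $k$-sparse nonnegative integer vector that has error at most $C_2kw$ with probability at least $1-k^{-1/3}$. It uses $O(kw)$ bits and $k^2\mathrm{poly}(w)$ time. The constant $C_2$ depends only on $A$.

*Proof.* Send each packet to a uniformly random level $\tau\in[A]$. Level $\tau$ builds the oracle of Theorem 3.1 for prefixes of length $\tau$. The mass $F[s]$ of a prefix $s$ is estimated by $A$ times that oracle's answer.

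Let $\theta=A(C_1+2)kw$. Starting from the empty prefix, examine all children of the retained prefixes and retain those with estimate at least $2\theta$. Output the retained full strings with their estimates. If any level retains more than $k$ prefixes, stop and output zero.

Let $\Gamma_\tau$ consist of the strings of length $\tau$ whose parent is empty or has mass at least $\theta$. This set depends only on the data, and $|\Gamma_\tau|\le k^2$. By Hoeffding's inequality, the mass of a fixed prefix at its level differs from $F[s]/A$ by more than $2kw$ with probability at most $2e^{-8w}\le k^{-5}$. So, except with probability $A(k^{-1/2}+k^{-3})\le k^{-1/3}$, every string in every $\Gamma_\tau$ is estimated to within $\theta$.

On this event, induction on $\tau$ shows that only strings in $\Gamma_\tau$ are examined, that every retained string has mass at least $\theta$, and that every string of mass at least $3\theta$ is retained. In particular, no level retains more than $k$ strings. The error is at most $3\theta$. ∎

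### 4.2 Arbitrary Domains

**Lemma 4.4.** Let $k_0\le k\le d$. Given at most $k^2b$ packets over $\mathcal D$, the server can output a $k$-sparse nonnegative integer vector that has error at most $C_3kb$ with probability at least $1-d^{-8}$. It uses $O(kb)$ bits and $k^2\mathrm{poly}(b)$ time. Each query has an $O(b)$-bit description and can be evaluated in $\mathrm{poly}(b)$ time.

Following [LNNT16, BNS19], we cut a codeword into pieces and link the pieces along an expander. The linking needs a clustering routine that uses a constant number of bits per vertex.

Let $\Delta$ be a constant power of 8 for which Fact 2.4 gives $(1/100)$-expanders. In a graph of maximum degree at most $\Delta$, call a vertex set $K$ a *core* if

1. every vertex of $K$ has at most $\Delta/8$ edges leaving $K$, and
2. every $S\subseteq K$ with $|S|\le|K|/2$ has $e(S,K\setminus S)\ge\Delta|S|/3$.

**Lemma 4.5.** Given a graph $Z$ of maximum degree at most $\Delta$, a vertex $s$ and a number $M$, one can compute a vertex set $Q$ such that every core $K\ni s$ with $|K|\le M$ satisfies
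$$K\subseteq Q,\qquad\min\{|K|,|Q\setminus K|\}\le2^{11}e(K,\bar K)/\Delta.$$
The algorithm uses $O(|Z|+\log M)$ bits of workspace. It makes $\mathrm{poly}(M)$ steps, each of which is at most a neighbor lookup or a scan of the vertices.

The proof is in Appendix B.

*Proof of Lemma 4.4.* Set $\eta=2^{-14}\eta_0$ and $C_M=\max\{c_0,64/\eta^2\}$. Let $M$ be the least square with $M\ge C_Mb/w$. Since $w\le b$, we have $M\ge C_M$ and $Mw=\Theta(b)$. Let $X$ be a $\Delta$-regular $(1/100)$-expander on $[M]$. Cut the codeword $\mathrm{Enc}(x)\in\{0,1\}^{Mw}$ into $M$ symbols of $w$ bits.

**Names and records.** Take a pairwise independent family of functions $\mathcal D\to[k^2]$ with seeds of even length $O(b)$, such as Toeplitz hashing. Choose $\mathrm{name}_1,\dots,\mathrm{name}_M$ from it by a random walk, with uniform start, on a $(1/k)$-expander over the seeds. Each step costs $O(w)$ bits, so the whole walk is described by $O(b)$ bits.

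The *record* $\mathrm{rec}_i(x)$ consists of

- its own name, $\mathrm{name}_i(x)$;
- the name $\mathrm{name}_{i'}(x)$ for each of the $\Delta$ edges $\{i,i'\}$ of $X$ at $i$; and
- the $i$-th symbol of $\mathrm{Enc}(x)$.

Records lie in $[k]^A$ with $A=2\Delta+3$.

Send each packet to a uniformly random *part* $i\in[M]$. Part $i$ runs Lemma 4.3 on the records $\mathrm{rec}_i(x)$, ignoring any packets after its first $k^2w$. Call its output $G_i$. The parts use $M\cdot O(kw)=O(kb)$ bits in total.

**Good parts.** Call part $i$ *good* for $v$ if all of the following hold.

1. It is sent at most $k^2w$ packets.
2. The mass of $v$ sent to it is within $kw$ of $F[v]/M$.
3. Among the packets it processes, elements $x\ne v$ with $\mathrm{name}_i(x)=\mathrm{name}_i(v)$ have total mass at most $kw$.
4. Its run of Lemma 4.3 succeeds.

We show that, for fixed $v$, each condition fails in at least $\eta M/4$ parts with probability at most $d^{-11}$.

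For conditions 1 and 2, fix weights $a_t\in[0,1]$. Let $D_i$ be the weight sent to part $i$ minus its expectation. For fixed signs $s_i$, the sum $\sum_is_iD_i$ consists of $k^2b$ independent centered terms, each with range of length at most 2. Hoeffding's inequality and a union bound over the signs give
$$\Pr\Big[\sum_i|D_i|\ge\frac{\eta Mkw}4\Big]\le2^M\exp\Big(-\frac{\eta^2M^2w^2}{32b}\Big)\le2^Me^{-2Mw}\le d^{-11}.$$
Outside this event, fewer than $\eta M/4$ parts have $|D_i|>kw$. Taking $a_t=p_t[v]$ gives condition 2. Taking $a_t=1$ gives condition 1, because the expected load is at most $k^2w/2$.

Now condition on the assignment of packets. For a uniform seed, the expected colliding mass in condition 3 is at most $w$. So at most a $1/k$ fraction of the seeds violate that condition in a given part. By Fact 2.4(c), it fails in at least $\eta M/4$ parts with probability at most $2^M(2/k)^{\eta M/8}$.

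Given the names as well, the parts run independently. So the corresponding probability for condition 4 is at most $2^Mk^{-\eta M/12}$. For $k\ge k_0$, both bounds are at most $k^{-\eta M/16}\le d^{-11}$.

By a union bound, with probability at least $1-d^{-8}$, every $v$ has more than $(1-\eta)M$ good parts. Assume this from now on.

Put $\theta=(C_2+2)kw$. If $i$ is good for $v$, then
$$|G_i[\mathrm{rec}_i(v)]-F[v]/M|\le\theta,$$
and every other record with the same own name has $G_i$-value at most $\theta$. In particular, for every $v$,
$$\tilde F[v]=M\cdot\operatorname*{median}_iG_i[\mathrm{rec}_i(v)]$$
is within $M\theta=O(kb)$ of $F[v]$. It remains to find every $v$ with $F[v]>2M\theta$.

**Linking.** In each part, among the nonzero records with the same own name, select one with the largest $G_i$-value. The selected records are the vertices of a graph $Z$, so $|Z|\le kM$.

For each non-loop edge $\{i,i'\}$ of $X$, join a vertex of part $i$ to a vertex of part $i'$ if each lists the other's own name for that edge. Own names are distinct within a part. So a vertex has at most one edge for each edge of $X$ at its part, and its degree is at most $\Delta$. The edges need not be stored, since a neighbor can be found by scanning the records.

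Fix $v$ with $F[v]>2M\theta$. Its record is selected in every good part. Start with $W$ equal to the set of parts that are not good for $v$. Repeatedly add to $W$ a part that has more than $\Delta/8$ edges into $W$.

If a nonempty $W$ ever doubled in size, then at that moment $e(W,W)\ge\Delta|W|/8$ and $|W|\le2\eta M$. This contradicts Fact 2.4(a). So the process ends with $|W|\le2\eta M$.

Let $K=\{\mathrm{rec}_i(v):i\notin W\}$, viewed as a vertex set of $Z$. Every edge of $X$ between two distinct parts outside $W$ appears inside $K$. Hence edges leaving $K$ correspond to edges of $X$ into $W$. Each vertex of $K$ has at most $\Delta/8$ of them, and $e(K,\bar K)\le2\eta\Delta M$.

By Fact 2.4(b), any $S\subseteq K$ with $|S|\le|K|/2$ has at least $(0.495-0.125)\Delta|S|$ edges to $K\setminus S$. So $K$ is a core.

Run Lemma 4.5 from every vertex of $Z$ in turn. From each resulting set $Q$, form a word by taking the code symbol of one of its records in each part, or zero if there is none. Decode this word. If the result is an element of $\mathcal D$, call it a *candidate*.

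When the start lies in $K$, we have $K\subseteq Q$. Since $|K|>2^{12}\eta M$, we also have $|Q\setminus K|\le2^{12}\eta M$. The word then differs from $\mathrm{Enc}(v)$ in at most $(2+2^{12})\eta M\le\eta_0M$ symbols, so $v$ is a candidate.

**Output.** As candidates are generated, keep the $k$ distinct ones with the largest $\tilde F$-values. The restriction of $\tilde F$ to all candidates has error at most $2M\theta$. By Lemma 2.2, the output has error at most $kb+4M\theta=O(kb)$.

Decoding uses $O(kb)$ bits. It has at most $kM$ starts, each costing $k\,\mathrm{poly}(b)$ time. A query is specified by the walk, a constant number of indices, and the seeds of one row of Algorithm 1. This is $O(b)$ bits. ∎

### 4.3 Arbitrary Failure Probability

We now run Lemma 4.4 on consecutive blocks and merge the results. One failed block could hide a heavy element that is concentrated inside it. To limit this damage, each block's answer is checked against coarser answers from its sub-blocks.

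**Lemma 4.6.** Let $k=k_08^L\le d$ for an integer $L\ge0$, and let $P\ge1$ be an integer. Given at most $Pk^2b$ packets, the server can output a $k$-sparse integer vector that has error at most $C_5Pkb$ with probability at least $1-d^{-P}$. It uses $O(k\log(dP))$ bits and $Pk^2\,\mathrm{polylog}(dP)$ time.

*Proof.* Let $C_4$ be an integer at least $\max\{2C_3+12,k_0\}$. For $0\le i\le L$, put
$$k_i=k\,8^{-i},\qquad N_i=k^2b\,32^{-i}=2^ik_i^2b,\qquad\delta_i=C_4N_i/k_i=\delta_04^{-i}.$$
The *blocks* of depth $i$ are the consecutive runs of $N_i$ packets. They form $P$ trees in which each internal block has 32 children. Let $F_B$ be the sum of the packets in block $B$.

**Raw estimates.** Each packet chooses depth $i<L$ with probability $2^{-i-1}$, and is skipped with the remaining probability. Each block $B$ of depth $i<L$ runs Lemma 4.4, with parameter $k_i$, on the first $k_i^2b$ of its packets that chose depth $i$. Let $\tilde F_B$ be $2^{i+1}$ times the output. Say that $B$ *fails* if $\|\tilde F_B-F_B\|_\infty>\delta_i$.

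The expected number of packets chosen is $k_i^2b/2$, so overflow has probability at most $e^{-k_i^2b/6}$. By Bernstein's inequality, the sampled mass of a given element deviates from its mean by more than $6k_ib$ with probability at most $2e^{-18b}$. Since $\delta_i\ge2^{i+1}(C_3+6)k_ib$, a block fails with probability at most
$$e^{-k_i^2b/6}+2de^{-18b}+d^{-8}\le d^{-7}.$$

At a given depth there are at most $Pd^2$ blocks, and they fail independently. At least $P$ of them fail with probability at most $\binom{Pd^2}{P}d^{-7P}\le d^{-4P}$. So, with probability at least $1-d^{-P}$, fewer than $P$ blocks fail at every depth. Assume this.

**Clipping.** At depth $L$, set $\hat F_B=0$. When a block $B$ of depth $i<L$ ends, compute $\hat F_B$ as follows.

1. Let $S_B$ be the sum of $\hat F_{B'}$ over the children $B'$ of $B$.
2. Replace each $\tilde F_B[v]$ by the nearest point of $[S_B[v]-24\delta_i,\ S_B[v]+24\delta_i]$.
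3. Keep the $k_i$ largest entries.

The value from step 2 lies between $\tilde F_B[v]$ and $S_B[v]$. It is therefore nonnegative, and only the supports of these two vectors need to be processed.

Define $E_B=0$ at depth $L$. At depth $i<L$, define
$$E_B=2\sum_{B'}E_{B'}+96\,\delta_i\,\mathbf 1[B\text{ fails}].$$
We claim that $\|\hat F_B-F_B\|_\infty\le3\delta_i+E_B$. At depth $L$ this holds because $N_L\le\delta_L$.

For the inductive step, write $E=\sum_{B'}E_{B'}$. Then
$$\|S_B-F_B\|_\infty\le96\delta_{i+1}+E=24\delta_i+E,$$
so the error after step 2 is always at most $48\delta_i+E$.

If $B$ does not fail, that error is at most $\max\{\delta_i,E\}$. Indeed, an unchanged entry has error at most $\delta_i$. An entry that was lowered becomes $S_B[v]+24\delta_i$, which is at most $\tilde F_B[v]\le F_B[v]+\delta_i$ and at least $F_B[v]-E$. A raised entry is symmetric.

In both cases, the error after step 2 is at most $\delta_i+E+48\delta_i\mathbf 1[B\text{ fails}]$. Lemma 2.2 now proves the claim.

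A failure at depth $i$ contributes $96\cdot2^i\delta_i=96\cdot2^{-i}\delta_0$ to its root. Summing over the roots gives
$$\sum_{B\text{ root}}\|\hat F_B-F_B\|_\infty\le3P\delta_0+192P\delta_0=195P\delta_0.\tag{3}$$

**Merging.** We add up the roots by the weighted Misra–Gries rule [MG82, ACH+13]. After adding a root's vector to the running sum, subtract the $(k+1)$-st largest entry from all entries and discard those that are no longer positive.

Subtracting $c$ removes total weight at least $kc$. So each coordinate loses at most $\sum_B\|\hat F_B\|_1/k$. Each $\hat F_B$ is $k$-sparse, so $\|\hat F_B\|_1\le N_0+k\|\hat F_B-F_B\|_\infty$. By (3), the loss is at most $196P\delta_0$. The total error is at most $391P\delta_0=O(Pkb)$.

**Resources.** At any time, depth $i$ holds one running copy of Lemma 4.4 and a partial sum $S_B$ with at most $4k_i$ entries. These take $O(k_ib)$ bits, which sums to $O(kb)$ over the depths. The Misra–Gries summary has $O(k)$ integer entries, each of magnitude at most $P\cdot\mathrm{poly}(d)$.

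A block of depth $i$ takes $k_i^2\,\mathrm{poly}(b)\le N_i\,\mathrm{poly}(b)$ time, and there are $O(b)$ depths. The time bound follows. ∎

### 4.4 Proof of Theorem 4.1

We may assume $C_5\ge4C_0$. Choose the parameters as follows.

- Let $P=\lceil\ln(1/\beta)/\ln d\rceil$. Then $d^{-P}\le\beta$ and $Pb=O(\ln(d/\beta))$.
- Let $k$ be the least number of the form $k_08^L$ with $k\ge3C_5n/\lambda$. Then $k=\Theta(n/\lambda)$.
- Let $T=Pk^2b$, and let the packet size $m$ be the least power of two with $m\ge n/T$.

Since $\lambda\ge C\lambda^*$, for large enough $C$ we have
$$\frac nT=\Omega\Big(\frac{\lambda^2}{n\ln(d/\beta)}\Big)\quad\text{and hence}\quad\frac nT\ge\frac{36}{\varepsilon^2}\ge\kappa^{-2}.$$
So (1) applies. There are at most $T\le n$ packets, and $f=mF$.

It suffices to find a $k$-sparse $\hat F$ with error at most $C_5T/k$. Then $\hat f=m\hat F$ has error at most $2C_5n/k<\lambda$. The common factor $m$ is stored once.

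If $k\le d$, apply Lemma 4.6.

If $k>d$, use Hadamard randomized response directly. Let $\ell\in[d,2d)$ be a power of two. Packet $t$ receives the query $x\mapsto H_\ell[r_t,x]$ for a uniform $r_t$, and we set $\hat F[v]=\sum_tY_tH_\ell[r_t,v]$. This estimate is unbiased. Applying Lemma 2.1 with $\theta=2/k$ to both signs gives
$$\Pr\big[|\hat F[v]-F[v]|>4C_0T/k\big]\le2e^{-4C_0Pb}.$$
A union bound over $v$ gives failure probability at most $d^{-P}$.

The server keeps, for each $r$, the sum of the $Y_t$ with $r_t=r$, and applies $H_\ell$ at the end. Working modulo $8T$ suffices, because on success $|\hat F[v]|\le2T$. This takes $O(d\log T)=O(k\log(dP))$ bits, since $d<k$.

In both cases, reading a packet needs another $O(\log n)$ bits, and the total time is $\tilde O(n)$. All choices of blocks, parts, levels and rows depend only on the server's coins and the user's position. So the protocol is non-interactive. ∎

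### 4.5 Comparison With Previous Approaches

HadaHeavy must answer correctly at each of its $\Theta(\log d/\log n)$ levels. This is why $\ln d$ multiplies $\ln(1/\beta)$ in its error. We use the prefix search only for a constant number of levels, and we tolerate the failure of a constant fraction of the parts.

Linking pieces by names along an expander goes back to [GLPS14, LNNT16], and [BNS19] brought it to the local model. The clustering algorithm of [LNNT16] runs in linear space measured in words. Lemma 4.5 obtains the guarantee we need with a constant number of bits per vertex, using flow-based cut improvement in the style of Andersen and Lang [AL08].

The earlier protocols lower $\beta$ by enlarging a sketch that is kept for the whole stream. Lemma 4.6 instead discards each sketch when its block ends.

## 5 Related Work

**Frequency Oracle.** Hadamard randomized response [NXY+16, CKS19] has optimal error but uses $\Theta(d)$ counters. Bassily et al. [BNST17] reduced the memory to $\tilde O(\sqrt n)$ by hashing. Wu and Wirth [WW22] did so with optimal per-query error. Canonne and Gentle [CG24] study the error for $\varepsilon>1$, a range we do not treat.

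**Succinct Histogram.** Hsu, Khanna and Roth [HKR12] studied heavy hitters in the local model. Bassily and Smith [BS15] gave the first polynomial-time protocol with error $O(\varepsilon^{-1}\sqrt{n\log d})$ for constant $\beta$. Its running time and its dependence on $\beta$ were improved in [BNST17, BNS19, WW22].

**Memory.** Bhattacharyya, Dey and Woodruff [BDW16] give tight space bounds for non-private heavy hitters. Lebeda and Tětek [LT23] make the Misra–Gries summary private in the central model, where the server sees the data. Li et al. [LLL+24] combine local randomizers with a bounded-memory summary. The error bound of their baseline grows linearly with $d$, and their refinements let the randomizer depend on the server's current table. Epasto, Lyu and Manurangsi [ELM26] prove space lower bounds for other private streaming problems.

# Supplementary Material

## A Proofs for Section 2

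*Proof of Theorem 2.6.* Let $g=\lceil3\lambda\rceil$. For each set $S\subseteq[d-1]$ of size $r$, consider two inputs. Both begin with the same prefix, which has $g$ copies of each element of $S$. In the first input, all remaining users hold $d$. In the second, the prefix is repeated once and all remaining users hold $d$.

For each $S$, using the same coins in both runs, both are correct with probability at least $1/2$. Fix all coins so that both runs are correct for at least half of the sets $S$.

For such a set, no pair with $v\in S$ is written while the prefix is read. Its estimate would have to be within $\lambda$ of both $g$ and $2g$, which is impossible. So in the first run, $S$ is exactly the set of elements other than $d$ that are written after the prefix with an estimate above $\lambda$.

In the first run the remaining input does not depend on $S$. Hence the memory state after the prefix determines $S$, and there are at least $\frac12\binom{d-1}r$ states. ∎

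## B Proofs for Section 4

**Fact B.1 (Cheeger's inequality [Mih89, HLW06]).** Let $\mathsf W$ be the walk matrix of a $D$-regular multigraph on a vertex set $Q$, and let $\mu$ be its second largest eigenvalue.

- Every $S$ with $0<|S|\le|Q|/2$ satisfies $1-\mu\le2e(S,\bar S)/(D|S|)$.
- Suppose that $x\ne0$, $x\perp\mathbf 1$ and $\langle x,\mathsf Wx\rangle\ge(1-\rho)\|x\|_2^2$. Then some level set $\{z:x[z]\ge c\}$, or its complement, is a set $S$ with $0<|S|\le|Q|/2$ and $e(S,\bar S)\le\sqrt{2\rho}\,D|S|$.

*Proof of Lemma 4.5.* Let $K\ni s$ be a core with $|K|\le M$. By the second property of a core, a ball inside $K$ grows by a factor of at least $4/3$ per step until it contains more than half of $K$. So $K$ has diameter at most $2\log_{4/3}M+2$.

Initialize $Q$ to the ball of that radius around $s$ in $Z$. Then $K\subseteq Q$ and $|Q|\le\mathrm{poly}(M)$. We shrink $Q$ repeatedly, keeping $K$ inside it. Put $\alpha=2^{-11}$.

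**Finding a cut.** Add loops to $Z[Q]$ to make it $2\Delta$-regular. Its walk matrix $\mathsf W$ is positive semidefinite. Let $t=\lceil\alpha^{-1}\ln|Q|\rceil$. For each $z\in Q$, examine the level sets of $\mathsf W^t\mathbf e_z$ and their complements. Look for a set $S$ with
$$0<|S|\le|Q|/2,\qquad e(S,Q\setminus S)<\Delta|S|/8.\tag{4}$$
If none is found, return $Q$.

We claim that the search succeeds whenever some $S_0$ with $0<|S_0|\le|Q|/2$ has $e(S_0,Q\setminus S_0)<\alpha\Delta|S_0|$. In that case $\mu\ge1-\alpha$ by Fact B.1. Choose a unit eigenvector $u\perp\mathbf 1$ for $\mu$, and a vertex $z$ with $u[z]^2\ge1/|Q|$.

Put $x=\mathbf e_z-\mathbf 1/|Q|$ and $a_i=\langle x,\mathsf W^ix\rangle$. Then $a_0\le1$ and $a_i\ge\mu^i/|Q|$. The sequence $(a_i)$ is log-convex by Cauchy–Schwarz, so
$$\frac{a_{2t+1}}{a_{2t}}\ge\Big(\frac{a_{2t}}{a_0}\Big)^{1/(2t)}\ge\mu\,|Q|^{-1/(2t)}\ge1-2\alpha.$$
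Apply Fact B.1 to $\mathsf W^tx$, which has the same level sets as $\mathsf W^t\mathbf e_z$. It gives a set with $e(S,Q\setminus S)\le4\sqrt\alpha\,\Delta|S|<\Delta|S|/8$. This proves the claim.

**Improving the cut.** Given $S$ satisfying (4), choose any $S'\subseteq Q\setminus S$ with $|S'|=|S|$. Find $U\subseteq Q$ minimizing
$$\Phi(U)=e(U,Q\setminus U)+\frac\Delta8\big(|S\setminus U|+|S'\cap U|\big).$$
This is a minimum-cut problem, with a source joined to $S$ and a sink joined to $S'$. Since $\Phi(S)<\Delta|S|/8=\Phi(\emptyset)=\Phi(Q)$, the minimizer is neither $\emptyset$ nor $Q$.

The minimizer does not split $K$. If it did, move the smaller piece $K'$ of $K$ to the other side. This removes at least $\Delta|K'|/3$ edges from the cut. It adds at most $\Delta|K'|/8$ edges, and it raises the second term of $\Phi$ by at most $\Delta|K'|/8$. So $\Phi$ would decrease, a contradiction.

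Replace $Q$ by the side that contains $s$, and repeat. Each round makes $Q$ strictly smaller and preserves $K\subseteq Q$. When the algorithm stops, the claim gives
$$e(K,Q\setminus K)\ge\alpha\Delta\min\{|K|,|Q\setminus K|\},$$
which is the required inequality.

**Resources.** Sets are stored as one bit per vertex of $Z$. An entry of $(2\Delta)^t\mathsf W^t\mathbf e_z$ counts walks of length $t=O(\log M)$. It is recomputed when needed by enumerating $\mathrm{poly}(M)$ walks, using $O(\log M+\log|Z|)$ bits.

The minimum cut is found by augmenting paths. Capacities are integers at most $\Delta$, so the flow takes $O(1)$ bits per edge. A path search stores one mark and one incoming edge index per vertex. There are $\mathrm{poly}(M)$ rounds, and each involves $\mathrm{poly}(M)$ lookups and scans. ∎
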